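# The local Kobayashi–Hitchin correspondence for polynomial curvature equations via Brouwer's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delloque characterised by a local stability condition when a solution of a polynomial curvature equation persists under small deformations of both the bundle and the equation. We give a short proof of this theorem in its semistable, polystable and stable forms, including non-integrable deformations. The proof rests on one Chern–Weil inequality and Brouwer's fixed point theorem. It also bounds the distance from the new solution to the old one.

## 1. Introduction

### 1.1. Previous work and what is new

The Hermitian Yang–Mills (HYM), deformed HYM, Monge–Ampère, $J$- and $Z$-critical equations are all polynomial in the curvature. Delloque's local Kobayashi–Hitchin correspondence [D1, Theorem 4.12] treats perturbations of any such equation. It extends results of Buchdahl–Schumacher [BS] for a fixed HYM equation, of Dervan–McCarthy–Sektnan [DMS] at large volume, and of Clarke–Tipler [CT] and Delloque [D2] for HYM with varying polarisation.

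The only proof of the general theorem known to me is that of [D1, §§4–6], which builds on [GRS, O]. It follows two moment map flows and uses:

- the Łojasiewicz inequality and the Marle–Guillemin–Sternberg normal form;
- continuity of the limits of the flows;
- the Hilbert–Mumford criterion and an asymptotic analysis in the symmetric space $G/K$;
- Jordan–Hölder filtrations and a Ness uniqueness theorem.

Recent related work, on Kempf–Ness theory for tame symplectic forms [APS, §5] and on the asymptotics of the HYM flow [L], also uses moment map flows.

**What is new.** The proof below needs none of these tools, and no theorem of geometric invariant theory or symplectic geometry. Its external inputs are linear elliptic theory, the implicit function theorem, Chern–Weil theory and Brouwer's theorem. The main step, Proposition 6, finds zeros of any *continuous* map satisfying one inequality. The map need not be a gradient, a moment map or equivariant. The same step gives a quantitative bound that is not part of the statement in [D1].

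**Borrowed ideas.** Lemmas 1, 3 and 4 are known in substance and are proved here again. Equation (6) imitates the perturbed equation of Uhlenbeck–Yau [UY]. The limiting homomorphism in Step 3 of Proposition 6 follows an idea of Donaldson [Do].

### 1.2. Setting

Let $X$ be a compact connected complex manifold of dimension $n$. Fix a Hermitian metric on it, scaled to have volume $1$. Let $(E,h)$ be a Hermitian vector bundle of rank $N$. We write $\|\cdot\|$ for the $L^2$ norm.

Let $\zeta=(\zeta_k)_{0\le k\le n}$, where $\zeta_k$ is a closed real $(n-k,n-k)$-form. For a connection $\nabla$, put $\hat F=\frac{i}{2\pi}\nabla^2$ and
$$
\mathcal P_\zeta(\nabla)=\sum_k\zeta_k\wedge\hat F^k,\qquad
Q_{\zeta,\nabla}(v,w)=\sum_k\zeta_k\wedge\sum_{j+l=k-1}\operatorname{tr}(v\wedge\hat F^j\wedge w\wedge\hat F^l).
$$
Here $v,w$ are $\operatorname{End}E$-valued $1$-forms, and $Q$ is antisymmetric in them. For a bundle $S$, put $P_\zeta(S)=\sum_k k!\,[\zeta_k]\cup\operatorname{ch}_k(S)$. This equals $\int_X\operatorname{tr}\mathcal P_\zeta$ for any connection on $S$.

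We identify a Dolbeault operator $\bar\partial$, integrable or not, with its Chern connection. It is a *subsolution* if $iQ_{\zeta,\nabla}(v,v^*)>0$ for every nonzero $\operatorname{End}E$-valued $(1,0)$-covector $v$. By cyclicity of the trace, this is [D1, Definition 2.1].

Fix $d\ge1$. Let $\mathcal H^k$ denote either $C^{k,\kappa}$ with $0<\kappa<1$, or $W^{k,\ell}$ with $1<\ell<\infty$ and $(d-1)\ell>2n$. Let $\mathcal Z$ be the space of $\zeta$ of class $\mathcal H^{d-1}$ with $P_\zeta(E)=0$. Dolbeault operators carry the $\mathcal H^d$ topology. The group $\mathcal G$ of complex gauge transformations of class $\mathcal H^{d+1}$ acts by $f\cdot\bar\partial=f\circ\bar\partial\circ f^{-1}$.

**Standing hypothesis.** We fix $\zeta^0\in\mathcal Z$ and a smooth integrable operator $\bar\partial_0$ that is a subsolution for $\zeta^0$ and satisfies $\mathcal P_{\zeta^0}(\bar\partial_0)=0$. Its Chern connection is $\nabla_0=\partial_0+\bar\partial_0$, and $Q_0=Q_{\zeta^0,\nabla_0}$.

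Let $\mathcal A$ be the algebra of $\bar\partial_0$-holomorphic endomorphisms of $E$, and $G$ its group of units. Let $V$ be the space of harmonic $\operatorname{End}E$-valued $(0,1)$-forms. Let $\Pi$ and $H$ be the $L^2$ projections onto $\mathcal A$ and $V$. On these two finite-dimensional spaces we write $|\cdot|$ for the $L^2$ norm, and $B_r\subset V$ is the open ball of radius $r$ about $0$. The group $G$ acts on $V$ by conjugation (see Lemma 1).

Put $T=\bar\partial_0^*\circ\mathrm{Green}$. For small $b\in V$, the inverse function theorem gives a unique small solution $\Phi(b)$, depending smoothly on $b$, of the Kuranishi equation
$$
\Phi(b)+T\big(\Phi(b)\wedge\Phi(b)\big)=b .
$$
It satisfies $\bar\partial_0^*\Phi(b)=0$ and $H\Phi(b)=b$. Set
$$
\bar\partial_b=\bar\partial_0+\Phi(b),\qquad \mathcal E_b=(E,\bar\partial_b),\qquad
\mu_{\infty,\zeta}=\mathcal P_\zeta/\mathrm{Vol},\qquad
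\mu_\zeta(b)=\Pi\,\mu_{\infty,\zeta}(\bar\partial_b).
$$
The last two maps are those of [D1] divided by $-2\pi i$, so their values are Hermitian.

There are three notions of stability.

1. The point $b$ is *$\mu_\zeta$-semistable in $B_r$* if $\mu_\zeta$ has a zero in $\overline{G\cdot b}\cap B_r$. It is *polystable* if there is a zero in $G\cdot b\cap B_r$, and *stable* if moreover its stabiliser consists of scalars.

2. Given a neighbourhood $\mathcal B$ of $\bar\partial_0$, the bundle $\mathcal E_b$ is *$\mu_{\infty,\zeta}$-semistable in $\mathcal B$* if $\mathcal P_\zeta$ has a zero in $\overline{\mathcal G\cdot\bar\partial_b}\cap\mathcal B$. It is *polystable* if there is a zero in $\mathcal G\cdot\bar\partial_b\cap\mathcal B$, and *stable* if moreover $\mathcal E_b$ is simple.

3. A subbundle $S\subset E$ is *admissible* if $\bar\partial_b$ preserves $S$ and $\bar\partial_0$ preserves both $S$ and $S^\perp$. The bundle $\mathcal E_b$ is *locally $P_\zeta$-semistable* if $P_\zeta(S)\le0$ for all admissible $S$. It is *polystable* if moreover every admissible $S$ with $P_\zeta(S)=0$ has an admissible complement. It is *stable* if $P_\zeta(S)<0$ for all admissible $S\ne0,E$.

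Finally, let $\Theta(\zeta)$ be the maximum of $|P_\zeta(S)|$ over subbundles $S$ such that $\bar\partial_0$ preserves $S$ and $S^\perp$. By (2) below, $\Theta(\zeta)=O(\|\zeta-\zeta^0\|_{C^0})$.

### 1.3. The theorem

**Theorem.** *There are constants $r_0,C,C'>0$, a neighbourhood $\mathcal U$ of $\zeta^0$ in $\mathcal Z$, and an open $C^1$-ball $\mathcal B$ about $\bar\partial_0$, consisting of subsolutions for every $\zeta\in\mathcal U$, with the following property. Let $\zeta\in\mathcal U$, $b\in V$ and $r$ satisfy*
$$
R:=C\big(|b|+\Theta(\zeta)^{1/2}\big)<r\le r_0 .
$$
*Then the following are equivalent:*

1. *$b$ is $\mu_\zeta$-semistable (resp. polystable, stable) in $B_r$;*
2. *$\mathcal E_b$ is $\mu_{\infty,\zeta}$-semistable (resp. polystable, stable) in $\mathcal B$;*
3. *$\mathcal E_b$ is locally $P_\zeta$-semistable (resp. polystable, stable).*

*When they hold, the zeros $x$ in 1 and $\bar\partial$ in 2 can be chosen with*
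$$
|x|\le R,\qquad \|\bar\partial-\bar\partial_0\|_{\mathcal H^d}\le C'\big(R+\|\zeta-\zeta^0\|_{\mathcal H^{d-1}}\big).
$$

To obtain the formulation of [D1] with two balls $B_1\subset B_2$, let $r$ be the radius of $B_2$. Give $B_1$ the radius $r/(2C)$, and shrink $\mathcal U$ until $C\Theta^{1/2}<r/2$.

The printed statement in [D1] needs the following four adjustments, which we have made above.

**(a) Quantifiers.** For condition 1, $\mathcal U$ must be allowed to shrink with $B_2$, as it does in the proof in [D1]. Indeed, suppose $\mathcal E_b$ is locally stable and $\mu_\zeta(0)\ne0$, as in the example of [D1, §8]. Then $\mathcal E_{tb}$ is locally stable for all small $t>0$, but $\mu_\zeta$ has no zero near $0$. No shrinking is needed for $2\Leftrightarrow3$: take $r=r_0$.

**(b) Complements.** The definition of local polystability in [D1] asks that $S^\perp$ itself be admissible, but the notion is used there as an isomorphism invariant. One must therefore allow any complement. For example, take $\mathcal O^{\oplus2}$ on an elliptic curve, the equation $\hat F=0$, and $b=t\left(\begin{smallmatrix}1&1\\0&-1\end{smallmatrix}\right)d\bar z$. Diagonalising $b$ gives a solution. Yet the first coordinate line is admissible of degree zero, and its orthogonal complement is not admissible.

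**(c) Stabilisers.** Scalars act trivially, so "trivial stabiliser" means modulo scalars.

**(d) Function spaces.** The theorem is asserted in [D1] for Hölder, Sobolev and $C^d$ spaces. The implication $3\Rightarrow2$ can fail in the last case. For $d=1$ and the trivial line bundle on an elliptic curve, it would make every continuous function of mean zero the divergence of a $C^1$ vector field, which is false [BB]. Our proofs of $1\Leftrightarrow3$ and $2\Rightarrow3$ do cover the $C^d$ spaces. They use only the $C^0$ norm on $\zeta$, the $C^1$ topology on operators, and gauge transformations of class $C^2$.

## 2. A Chern–Weil inequality

Let $D_t$ be a path of connections, not necessarily unitary, and let $s$ be a fixed endomorphism. The derivative of the curvature is $D_t\dot D_t$. The Bianchi identity, $d\zeta=0$ and Stokes' theorem therefore give
$$
\frac{d}{dt}\int_X\operatorname{tr}\big(s\,\mathcal P_\zeta(D_t)\big)=-\frac{i}{2\pi}\int_XQ_{\zeta,D_t}(D_ts,\dot D_t).\tag{1}
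$$
This is the computation behind the moment map of [DMS]. By approximation, it holds for connections and sections of class $C^1$.

**Lemma 1** (cf. [D1, Lemma 2.8]). *Every $f\in\mathcal A$ is $\nabla_0$-parallel.*

*Proof.* The form $v=\nabla_0f$ has type $(1,0)$. Along $D_t=e^{-tf}\circ\nabla_0\circ e^{tf}$ we have $\mathcal P_{\zeta^0}(D_t)=0$. Formula (1) at $t=0$, with $s=f^*$, gives $\int_X Q_0(v^*,v)=0$. The subsolution condition forces $v=0$. ∎

So $\mathcal A$ is closed under adjoints. Its elements have constant eigenvalues and constant pointwise norm, and their kernels and images are parallel subbundles. Left and right multiplication by $\mathcal A$ commute with $\bar\partial_0$ and $\bar\partial_0^*$, hence with $H$ and $T$.

From now on, *projection* means orthogonal projection, and $p^\perp=1-p$. The subbundles $S$ for which $\bar\partial_0$ preserves $S$ and $S^\perp$ are exactly the parallel ones. They are the images of the projections $p\in\mathcal A$, which form a compact set. For such $p$ put
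$$
\theta(p):=P_\zeta(pE)=\int_X\operatorname{tr}\big(p\,\mathcal P_\zeta(\nabla_0)\big).\tag{2}
$$
Then $\theta$ is continuous, $\theta(p^\perp)=-\theta(p)$, and $|\theta(p)|\le\Theta(\zeta)$.

The next lemma replaces the classical formula for the degree of a subbundle [Ko, Chapter V]. We do not assume that the subbundle is holomorphic.

**Lemma 2.** *There are $\delta>0$ and $\Lambda_0\ge1$ with the following property. Let $q$ be a projection of class $C^2$, let $p\in\mathcal A$ be a projection, and suppose that*
$$
\|\zeta-\zeta^0\|_{C^0}<\delta,\qquad\|\bar\partial-\bar\partial_0\|_{C^1}<\delta,\qquad\|q-p\|_{C^1}<\delta .
$$
*Then the $(0,1)$-forms $\alpha=q^\perp\circ\bar\partial\circ q$ and $\beta=q\circ\bar\partial\circ q^\perp$ satisfy*
$$
P_\zeta(qE)+\Lambda_0^{-1}\|\beta\|^2\le\int_X\operatorname{tr}\big(q\,\mathcal P_\zeta(\bar\partial)\big)+\Lambda_0\|\alpha\|^2 .
$$

*Proof.* Write the Chern connection as $\nabla=D+\Gamma$, where $D$ preserves the splitting $qE\oplus q^\perp E$ and $\Gamma$ is off-diagonal. Then $\Gamma=\gamma-\gamma^*$, where $\gamma=q\circ\nabla\circ q^\perp=\beta-\alpha^*$.

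Put $D_t=D+t\Gamma$, so that $D_tq=-t(\gamma+\gamma^*)$. Since $D$ preserves the splitting, $\int_X\operatorname{tr}(q\mathcal P_\zeta(D))=P_\zeta(qE)$. Integrating (1) and using the antisymmetry of $Q$, we get
$$
\int_X\operatorname{tr}\big(q\,\mathcal P_\zeta(\nabla)\big)-P_\zeta(qE)=\frac1\pi\int_0^1t\int_XiQ_{\zeta,D_t}(\gamma^*,\gamma)\,dt.\tag{3}
$$

We compare $Q_{\zeta,D_t}$ with $Q_0$; all error terms are in $C^0$. First, $\nabla q=O(\delta)$ because $\nabla_0p=0$. Hence $\Gamma=O(\delta)$. Next,
$$
D_t^2=D^2+t\,D\Gamma+t^2\,\Gamma\wedge\Gamma .
$$
The term $D\Gamma$ is the off-diagonal part of $\nabla^2$. It is $O(\delta)$ because $\nabla_0^2$ commutes with $p$. Thus $D_t^2=\nabla^2+O(\delta)=\nabla_0^2+O(\delta)$, and so $Q_{\zeta,D_t}=Q_0+O(\delta)$.

Since $\nabla_0^2$ has type $(1,1)$,
$$
iQ_0(\gamma^*,\gamma)=iQ_0(\beta^*,\beta)-iQ_0(\alpha^*,\alpha).
$$
By the subsolution condition there is a fixed $c>0$ such that the inner integral in (3) is at least
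$$
c\|\beta\|^2-c^{-1}\|\alpha\|^2-O(\delta)\big(\|\alpha\|^2+\|\beta\|^2\big).
$$
Taking $\delta$ small proves the lemma. ∎

We will apply Lemma 2 to the projection onto $u(pE)$, where $u$ is a gauge transformation. This projection is
$$
q=up\,(pu^*up+p^\perp)^{-1}pu^*.\tag{4}
$$
In particular, $q\to p$ in $C^1$, uniformly in $p$, as $u\to1$ in $C^1$.

## 3. Reduction to finite dimensions

Part (ii) of the next lemma is due to Buchdahl and Schumacher [BS, Proposition 4.5].

**Lemma 3.** *The following hold for all sufficiently small $b,x\in V$.*

(i) *For every $f\in\mathcal A$ and every projection $p\in\mathcal A$,*
$$
|xf-fb|\le\|\Phi(x)f-f\Phi(b)\|\le2|xf-fb|,\qquad |p^\perp xp|\le\|p^\perp\Phi(x)p\|\le2|p^\perp xp| .
$$
*In particular, $\|\Phi(x)\|\le2|x|$.*

(ii) *Let $a,a'\in\ker\bar\partial_0^*$ be sufficiently $C^0$-small $(0,1)$-forms. Every $C^1$ endomorphism $f$ with $(\bar\partial_0+a')\circ f=f\circ(\bar\partial_0+a)$ lies in $\mathcal A$.*

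(iii) *Let $f$ be a $C^2$ gauge transformation such that $\bar\partial=f\cdot\bar\partial_b$ is sufficiently $C^1$-close to $\bar\partial_0$. Then $f=ug$ with $g\in G$ and $\|u-1\|_{C^1}=O(\|\bar\partial-\bar\partial_0\|_{C^1})$, uniformly in $b$ and $f$.*

*Proof.* (i) Put $a=\Phi(b)$, $a'=\Phi(x)$, $y=a'f-fa$ and $z=p^\perp a'p$. The Kuranishi equation gives
$$
y=(xf-fb)-T(a'\wedge y+y\wedge a),\qquad z=p^\perp xp-T(p^\perp a'\wedge z+z\wedge a'p).
$$
Applying $H$ gives the lower bounds. The operator $T$ is bounded on $L^2$ and $a,a'$ are $C^0$-small. So the terms containing $T$ have norm at most $\|y\|/2$ and $\|z\|/2$ respectively, which gives the upper bounds.

(ii) Write $f=f_0+f_1$ with $f_0=\Pi f$. The equation reads
$$
\bar\partial_0f_1+(a'f_1-f_1a)+(a'f_0-f_0a)=0 .
$$
The last bracket lies in $\ker\bar\partial_0^*$. Pairing with $\bar\partial_0f_1$ therefore gives
$$
\|\bar\partial_0f_1\|\le(\|a\|_{C^0}+\|a'\|_{C^0})\,\|f_1\| .
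$$
For small $a,a'$, the Poincaré inequality for $\bar\partial_0$ on $\mathcal A^\perp$ forces $f_1=0$.

(iii) Consider the equation $\bar\partial_0^*(e^{-w}\cdot\bar\partial-\bar\partial_0)=0$ for $w\in W^{2,4n}\cap\mathcal A^\perp$, with parameter $\bar\partial-\bar\partial_0\in W^{1,4n}$. Its linearisation in $w$ at the origin is $\bar\partial_0^*\bar\partial_0$, an isomorphism onto $L^{4n}\cap\mathcal A^\perp$. The implicit function theorem gives a solution with $\|w\|_{W^{2,4n}}=O(\|\bar\partial-\bar\partial_0\|_{C^1})$. Put $u=e^w$. Since $W^{2,4n}\subset C^1$, part (ii) applies to $g=u^{-1}f$. ∎

Lemma 3 has three consequences for small $b$ and $x$.

- If $x=gbg^{-1}$ with $g\in G$, then $\bar\partial_x=g\cdot\bar\partial_b$.
- The admissible subbundles of $\mathcal E_b$ are the parallel subbundles preserved by $b$. They are the $pE$ with $p\in\mathcal A$ a projection and $p^\perp bp=0$.
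- $\operatorname{End}(\mathcal E_b)=\{f\in\mathcal A:fb=bf\}$. Hence an admissible subbundle has an admissible complement if and only if it is the image of an idempotent in $\operatorname{End}(\mathcal E_b)$.

Local stability is thus a condition of linear algebra, of the type introduced by King [Ki].

Next comes the usual Lyapunov–Schmidt reduction, as in [S, CT, D1].

**Lemma 4.** *Near $(\zeta^0,0)\in\mathcal Z\times V$ there is a smooth map $\sigma$, with values in the Hermitian endomorphisms of class $\mathcal H^{d+1}$, such that $\sigma(\zeta^0,0)=0$ and*
$$
\tilde\mu_\zeta(x):=\mu_{\infty,\zeta}\big(e^{\sigma(\zeta,x)}\cdot\bar\partial_x\big)\in\mathcal A .
$$

*Proof.* Since $\mathcal H^{d-1}$ is a Banach algebra, $(\zeta,x,s)\mapsto\mu_{\infty,\zeta}(e^s\cdot\bar\partial_x)$ is a smooth map into $\mathcal H^{d-1}$. Let $L$ be its derivative at $(\zeta^0,0,0)$ with respect to Hermitian $s\in\mathcal H^{d+1}$. This is a second-order operator with coefficients in $\mathcal H^{d-1}$. The corresponding variation of the connection is $\partial_0s-\bar\partial_0s$, so (1) gives
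$$
\langle Ls,s'\rangle_{L^2}=\frac1\pi\operatorname{Re}\int_XiQ_0\big(\partial_0s,(\partial_0s')^*\big).
$$
For $s'=s$ the integrand is pointwise positive definite in $\nabla_0s$. Thus $L$ is symmetric and strongly elliptic, and its kernel is the Hermitian part of $\mathcal A$. By elliptic theory it is an isomorphism between the Hermitian parts of $\mathcal H^{d+1}\cap\mathcal A^\perp$ and $\mathcal H^{d-1}\cap\mathcal A^\perp$. Now apply the implicit function theorem to $(1-\Pi)\mu_{\infty,\zeta}(e^s\cdot\bar\partial_x)=0$. ∎

Let $\mathfrak p$ be the Euclidean space of trace-free Hermitian elements of $\mathcal A$. Since $P_\zeta(E)=0$, both $\mu_\zeta$ and $\tilde\mu_\zeta$ take values in $\mathfrak p$. To find their zeros we need only their continuity and the following inequality. Put $\eta=1/(2N^2)$, $\Lambda=16\Lambda_0$ and $t_+=\max(t,0)$.

**Lemma 5.** *If $r_0$ and $\mathcal U$ are small enough, then for every $\zeta\in\mathcal U$ both $\nu=\mu_\zeta$ and $\nu=\tilde\mu_\zeta$ satisfy*
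$$
\theta(p)+\Lambda^{-1}\big(|pxp^\perp|-\eta|x|\big)_+^2\;\le\;\operatorname{tr}\big(p\,\nu(x)\big)+\eta|\nu(x)|+\Lambda|p^\perp xp|^2\tag{5}
$$
*for all $x\in\overline{B_{r_0}}$ and all projections $p\in\mathcal A$.*

*Proof.* Take $u=1$ in the first case and $u=e^{\sigma(\zeta,x)}$ in the second. Let $\bar\partial=u\cdot\bar\partial_x$, let $q$ be given by (4), and put $a=\Phi(x)$. Then $\rho=u^{-1}qu$ is an idempotent with image $pE$, so $p\rho=\rho$ and $\rho p=p$.

By shrinking $r_0$ and $\mathcal U$, we make $u-1$, $q-p$, $\rho-p$ and $\bar\partial-\bar\partial_0$ as $C^1$-small as we wish, uniformly in $p$. Then Lemma 2 applies, and $P_\zeta(qE)=\theta(p)$. We estimate its other three terms.

*The integral.* In the first case $q=p$, and the integral equals $\operatorname{tr}(p\nu(x))$. In the second case it equals $\int_X\operatorname{tr}(q\nu(x))\,\mathrm{Vol}$, which is at most $\operatorname{tr}(p\nu(x))+\eta|\nu(x)|$.

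*The form $\alpha$.* We have
$$
u^{-1}\alpha u=(1-\rho)\circ\bar\partial_x\circ\rho=(1-\rho)(p^\perp ap)\rho .
$$
By Lemma 3(i), $\|\alpha\|\le2\|p^\perp ap\|\le4|p^\perp xp|$.

*The form $\beta$.* Since $\bar\partial_0\rho=p\,\bar\partial_0\rho$ and $\rho p=p$, we have
$$
u^{-1}\beta u=\rho\circ\bar\partial_x\circ(1-\rho)=\rho a(1-\rho)-\bar\partial_0\rho .
$$
The first term is within $\frac\eta2\|a\|\le\eta|x|$ of $pap^\perp$ in $L^2$. The projection $H$ sends $pap^\perp$ to $pxp^\perp$ and kills $\bar\partial_0\rho$. Hence
$$
2\|\beta\|\ge\|u^{-1}\beta u\|\ge|pxp^\perp|-\eta|x| .
$$

Substituting these three estimates into Lemma 2 gives (5). ∎

## 4. Existence of zeros

**Proposition 6.** *Let $\nu:\overline{B_{r_0}}\to\mathfrak p$ be a continuous map satisfying (5), and suppose that*
$$
R:=2N\Lambda\big(|b|+\Theta(\zeta)^{1/2}\big)<r_0 .
$$
*If $\mathcal E_b$ is locally $P_\zeta$-semistable, then $\nu$ has a zero $x\in\overline{G\cdot b}$ with $|x|\le R$. If $\mathcal E_b$ is locally $P_\zeta$-polystable, then $x\in G\cdot b$.*

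*Proof.* For $s\in\mathfrak p$, let $x(s)$ be the radial retraction of $e^sbe^{-s}$ onto $\overline{B_{r_0}}$. It is continuous in $s$. We have $x(s)=t\,e^sbe^{-s}$ with $0<t\le1$, and $t=1$ whenever $|x(s)|<r_0$. Consider the equation
$$
\nu(x(s))=-\varepsilon s,\qquad\varepsilon\ge0.\tag{6}
$$

**Step 1. Every solution of (6) has $|x(s)|\le R$. In particular, $x(s)=e^sbe^{-s}$.**

This is clear if $s=0$. Otherwise, write $x=x(s)$, and let $\lambda_1>\dots>\lambda_m$ be the eigenvalues of $s$, with multiplicities $n_1,\dots,n_m$. For $1\le j<m$, let $p_j\in\mathcal A$ be the projection onto the sum of the first $j$ eigenspaces, and let $\tau_j=\lambda_j-\lambda_{j+1}$. Since $\operatorname{tr}s=0$,
$$
N\operatorname{tr}(p_js)=\sum_{i\le j<l}n_in_l(\lambda_i-\lambda_l)\ge\lambda_1-\lambda_m\ge|s|/N.\tag{7}
$$
Together with (6), this gives $\operatorname{tr}(p_j\nu(x))\le-2\eta|\nu(x)|$.

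Decompose $x$ and $b$ into mutually orthogonal blocks according to the eigenspaces of $s$. Then $x_{il}=t\,e^{\lambda_i-\lambda_l}b_{il}$. The blocks with $i\ge l$ satisfy $|x_{il}|\le|b_{il}|$, and each block with $i<l$ occurs in some $p_jxp_j^\perp$. Therefore
$$
|p_j^\perp xp_j|\le e^{-\tau_j}|b|,\qquad |x|\le|b|+\sum_j|p_jxp_j^\perp|.\tag{8}
$$
Now (5), with $p=p_j$, gives
$$
\theta(p_j)+\eta|\nu(x)|+\Lambda^{-1}\big(|p_jxp_j^\perp|-\eta|x|\big)_+^2\le\Lambda e^{-2\tau_j}|b|^2.\tag{9}
$$
In particular, $|p_jxp_j^\perp|\le\eta|x|+\Lambda(|b|+\Theta(\zeta)^{1/2})$. There are at most $N-1$ indices $j$, so (8) gives $|x|\le\frac12|x|+\frac12R$, as required.

**Step 2. The semistable case.**

If $\nu(x(s))=0$ for some $s$, we are done by Step 1. Otherwise, for each integer $k\ge1$, apply Brouwer's theorem to the map
$$
s\longmapsto-k\,\frac{\nu(x(s))}{|\nu(x(s))|}
$$
of the closed ball of radius $k$ in $\mathfrak p$ into itself. A fixed point $s_k$ solves (6) and has $|s_k|=k$. By Step 1, $x_k=x(s_k)$ equals $e^{s_k}be^{-s_k}$ and has norm at most $R$.

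By the last inequality in (7), the largest gap $\tau^{(k)}$ between consecutive eigenvalues of $s_k$ is at least $k/N^2$. Let $p^{(k)}$ be the corresponding projection $p_j$. After passing to a subsequence, $x_k\to x\in\overline{G\cdot b}$ and $p^{(k)}\to p$. The block decomposition gives
$$
|p^{(k)}\,b\,(1-p^{(k)})|\le e^{-\tau^{(k)}}|x_k|\longrightarrow0 .
$$
Thus $pbp^\perp=0$, which says that $p^\perp E$ is admissible. By semistability, $\theta(p)=-\theta(p^\perp)\ge0$. On the other hand, (9) gives $\theta(p)+\eta|\nu(x)|\le0$ in the limit. Hence $\nu(x)=0$.

**Step 3. The polystable case.**

Let $x$ be the zero just found, and choose $x_k\in G\cdot b$ converging to $x$. Let $g_k$ maximise $|\det|$ on the compact set
$$
\{g\in\mathcal A:\ gb=x_kg,\ |g|=1\}.
$$
The maximum is positive because $x_k\in G\cdot b$. After passing to a subsequence, $g_k\to f$, where $|f|=1$ and $fb=xf$. It remains to show that $f$ is invertible.

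The parallel subbundle $\ker f$ is preserved by $b$, so $P_\zeta(\ker f)\le0$. The parallel subbundle $\operatorname{im}f$ is preserved by $x$, so (5) and $\nu(x)=0$ give $P_\zeta(\operatorname{im}f)\le0$. These two numbers add up to $P_\zeta(E)=0$, so both vanish.

By polystability, $\ker f$ is the image of an idempotent $\rho\in\mathcal A$ commuting with $b$. Comparing $g_k$ with the competitor $g_k(1+\rho)/|g_k(1+\rho)|$, we find
$$
2^{\operatorname{rk}\rho}=\det(1+\rho)\le|g_k(1+\rho)|^N\longrightarrow|f(1+\rho)|^N=|f|^N=1 .
$$
So $\rho=0$. Hence $f\in G$ and $x=fbf^{-1}$. ∎

## 5. Proof of the Theorem

**Choice of constants.** Take $\delta$ from Lemma 2. Choose $\mathcal B$ of radius less than $\delta$, so small that Lemma 3(iii) applies on it and the resulting $u$ always gives $\|q-p\|_{C^1}<\delta$ in (4). The subsolution condition is open, so we may also assume that it holds on $\mathcal B$ for all $\zeta$ near $\zeta^0$.

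Then choose $r_0$ and $\mathcal U$ so small that Lemmas 2–5 apply, and that $\bar\partial_x$ and $e^{\sigma(\zeta,x)}\cdot\bar\partial_x$ lie in $\mathcal B$ for $|x|\le r_0$ and $\zeta\in\mathcal U$. Since smooth maps are locally Lipschitz, we may also assume that
$$
\|e^{\sigma(\zeta,x)}\cdot\bar\partial_x-\bar\partial_0\|_{\mathcal H^d}\le C'\big(|x|+\|\zeta-\zeta^0\|_{\mathcal H^{d-1}}\big).\tag{10}
$$
Put $C=2N\Lambda$. We first treat semistability and polystability.

**3 implies 1 and 2.** Proposition 6 with $\nu=\mu_\zeta$ gives condition 1, with $|x|\le R<r$.

With $\nu=\tilde\mu_\zeta$, it gives $x\in\overline{G\cdot b}$ with $|x|\le R$ such that $\bar\partial=e^{\sigma(\zeta,x)}\cdot\bar\partial_x\in\mathcal B$ solves $\mathcal P_\zeta(\bar\partial)=0$. Let $x_k\in G\cdot b\cap B_{r_0}$ converge to $x$. Then the operators $e^{\sigma(\zeta,x)}\cdot\bar\partial_{x_k}$ lie in $\mathcal G\cdot\bar\partial_b$ and converge to $\bar\partial$. In the polystable case $x\in G\cdot b$, so $\bar\partial$ itself lies in $\mathcal G\cdot\bar\partial_b$. This proves condition 2, and (10) gives the stated bound.

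**Each of 1 and 2 implies 3.** Let $S$ be admissible, and let $\bar\partial=f\cdot\bar\partial_b$ be any point of the gauge orbit lying in $\mathcal B$. Write $f=ug$ as in Lemma 3(iii). The subbundle $gS$ is parallel, so Lemma 2 applies to the projection $q$ onto $fS=u(gS)$. Since $\bar\partial$ preserves $fS$, we have $\alpha=0$, and therefore
$$
P_\zeta(S)+\Lambda_0^{-1}\|\beta\|^2\le\int_X\operatorname{tr}\big(q\,\mathcal P_\zeta(\bar\partial)\big).\tag{11}
$$
The right side has absolute value at most $\sqrt N\,\|\mu_{\infty,\zeta}(\bar\partial)\|$. If $f\in G$ and $x=fbf^{-1}\in B_r$, then $\bar\partial=\bar\partial_x$ and $q\in\mathcal A$. In that case the right side equals $\operatorname{tr}(q\mu_\zeta(x))$, whose absolute value is at most $\sqrt N\,|\mu_\zeta(x)|$.

Under either semistability hypothesis, the right side of (11) can thus be made arbitrarily small. Hence $P_\zeta(S)\le0$.

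Under either polystability hypothesis, it can be made zero. If $P_\zeta(S)=0$, then (11) gives $\beta=0$, so $q$ commutes with $\bar\partial$. Then $f^{-1}qf$ is an idempotent in $\operatorname{End}(\mathcal E_b)$ with image $S$, so $S$ has an admissible complement.

**Stability.** The stabiliser of $b$ is the group of units of the finite-dimensional algebra $\operatorname{End}(\mathcal E_b)$. It consists of scalars exactly when $\mathcal E_b$ is simple. So it suffices to show that locally stable means locally polystable and simple.

A simple bundle has no idempotent endomorphisms other than $0$ and $1$. If it is locally polystable, it is therefore locally stable.

Conversely, let $\mathcal E_b$ be locally stable. It is then locally polystable. Let $f\in\operatorname{End}(\mathcal E_b)$ and let $\lambda$ be an eigenvalue of $f$. If $f\neq\lambda$, the kernel and image of $f-\lambda$ are admissible subbundles different from $0$ and $E$. Both have $P_\zeta<0$, although these two values add up to $P_\zeta(E)=0$. So $f=\lambda$, and $\mathcal E_b$ is simple. ∎
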